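\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sd}{\mathsf d}
\newcommand{\sw}{\mathsf w}
\newcommand{\msh}{\mu\mathrm{sh}}
\newcommand{\mhom}{\mu\mathrm{hom}}
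\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ms}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Chekanov--Eliashberg ring spectra for singular Legendrians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surgery formula of Asplund and Ekholm presents the partially wrapped Floer algebra of a Weinstein hypersurface as a dg-algebra freely generated by Reeb chords. We prove a formula of this kind over the sphere spectrum, for every compact subanalytic Legendrian in the boundary of a stably polarized Weinstein manifold. The Legendrian need not have a Weinstein thickening, and its chords may be degenerate. For smooth Legendrians this lifts the Ekholm--Lekili formula with loop space coefficients to ring spectra.
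\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We study the algebra of linking disks of a singular Legendrian $\Lambda$ in the contact boundary of a Weinstein manifold $W$. Suppose first that $\Lambda$ is the skeleton of a Weinstein hypersurface $V$ with handle decomposition $h$. Asplund and Ekholm \cite[Theorem 1.1]{AE} identify this algebra with a Chekanov--Eliashberg dg-algebra $CE^*((V,h);W)$. It therefore arises from the wrapped Floer algebra of $V$ by freely adjoining the Reeb chords of $\Lambda$, in order of action.

We show that this structure exists over the sphere spectrum, and that it requires neither $V$, nor $h$, nor nondegenerate chords. The proof uses microlocal sheaves in place of holomorphic disks.

Section \ref{ssec:basic} explains the idea on the circle, Section \ref{ssec:main} states the results, and Section \ref{ssec:earlier} discusses earlier work and the limits of what we prove. Throughout, $R$ is a commutative ring spectrum, for instance $\Z$ or the sphere spectrum $\Sph$. Algebras are associative $R$-algebras, and degrees are homological.

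\subsection{A basic example}\label{ssec:basic}
Let $M=\R/\Z$ and let $\Lambda$ be one point of $S^*M$. A sheaf with microsupport in $\Lambda$ is an $R$-module with an endomorphism $x$. Up to shift its microstalk is the cone of $x$, which is corepresented by the module $R$ with $x=0$. The algebra in question is thus $\End_{R[x]}(R)$, with underlying module $R\oplus R[-1]$. The unit speed Reeb flow has one chord $c_j$ of each length $j\ge1$. Over $\Z$ the algebra has the familiar free resolution with $|c_j|=-1$ and $\partial c_j=\sum_i\pm c_ic_{j-i}$.

Our proof finds such resolutions as follows. Place an $R$-module on a short half-open interval that starts at $\Lambda$, and let the other endpoint travel with the Reeb flow. The resulting family of sheaves continues uniquely until the endpoint returns to $\Lambda$. There it meets an obstruction, and a continuation is the same as a null-homotopy of this obstruction. The obstruction is the action of $\partial c_j$, and the null-homotopy is the action of $c_j$. A family that has been continued for all time converges to a sheaf with microsupport in $\Lambda$.

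\subsection{General definition and main results}\label{ssec:main}
Let $W$ be a real analytic Weinstein $2n$-manifold with skeleton $\fc$ and a stable polarization. A \emph{singular Legendrian} is a compact subanalytic isotropic subset $\Lambda\subset\partial W$. Its relative skeleton is $\fc_\Lambda=\fc\cup(\R_+\times\Lambda)$.

A \emph{presentation} of $W$ is an analytic contact embedding into a cosphere bundle $S^*M$ of a neighborhood of
\[
\partial_\infty(W\times\R^k)\ \subset\ \partial_\infty(W\times\C^k),
\]
compatible with the stable polarizations. If $W=T^*M$ with $M$ closed, we take $k=0$ and the identity. Otherwise we fix the presentation given by Lemma \ref{l:presentation}. Put
\[
L=\partial_\infty(\fc_\Lambda\times\R^k)\subset S^*M .
\]
Near $\Lambda=\Lambda\times\{0\}$ the set $L$ is the product $\Lambda\times\R^k$. Germs along $\Lambda$ of microsheaves supported on $L$ form the category $\cA=\msh_\Lambda(\Lambda)$ of \cite{NS}. Choose smooth Legendrian points $p_1,\dots,p_\ell$ of $\Lambda$, at least one in each component of the smooth Legendrian locus. Let $\mu_i$ be the microstalk at $p_i$.

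\begin{definition}
The algebras $A(\Lambda;R)$ and $A_0(\Lambda;R)$ are the opposite endomorphism algebras of the objects that corepresent $\bigoplus_i\mu_i$ on $\Sh_L(M;R)$ and on $\cA$, respectively. We write $e_i$ for the idempotent of $p_i$.
\end{definition}

Microlocalization gives a map $A_0\to A$. The algebra $A_0$ depends only on the germ of $\Lambda$, and $\cA=\Mod(A_0)$. No contact form enters these definitions.

Now let $\alpha$ be a contact form on $\partial W$, with Reeb flow $\phi_s$. Let $\cL\subset(0,\infty)$ be the set of lengths of Reeb chords of $\Lambda$. We call $\alpha$ \emph{admissible} if $\cL$ has finitely many elements below each level. Every analytic form is admissible, see Lemma \ref{l:analytic}. A chord $c$ of length $a$ from $c^-$ to $c^+$ is \emph{transverse} if its endpoints are smooth Legendrian points and $d\phi_a(T\Lambda)\cap T\Lambda=0$. It then has a Maslov degree $|c|$, see Section \ref{ssec:transverse}. We write $e_{c^\pm}$ for an idempotent of the component containing $c^\pm$.

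\begin{theorem}\label{t:main}
Let $\alpha$ be admissible, with chord lengths $a_1<a_2<\cdots$. There are algebra maps $A_0\to A_1\to A_2\to\cdots$ with colimit $A(\Lambda;R)$, and push-out diagrams of algebras
\[
\begin{CD}
\Free_{A_0}(B_j) @>{\partial}>> A_{j-1}\\
@V{0}VV @VVV\\
A_0 @>>> A_j .
\end{CD}
\]
Here $B_j$ is the $A_0$-bimodule \eqref{eq:bimodule} of microlocal morphisms along the chords of length $a_j$, and $\Free_{A_0}(B_j)$ is its tensor algebra. If these chords are transverse, then
\[
B_j\simeq\bigoplus_{c\text{ of length }a_j}A_0e_{c^+}\otimes_Re_{c^-}A_0\,[\,|c|-1\,].
\]
\end{theorem}

In particular, when all chords are transverse, $A$ is built from $A_0$ by attaching one cell of dimension $|c|$ for each chord $c$. The attaching class $\partial c$ lies in the algebra built from the strictly shorter chords. Over $\Z$, attaching a cell means adjoining a free generator with differential $\partial c$. The next result says that Theorem \ref{t:main} is a surgery formula.

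\begin{theorem}\label{t:floer}
We have $A(\Lambda;R)\simeq R\otimes A(\Lambda;\Sph)$. If $\fc_\Lambda$ is subanalytic, then $A(\Lambda;\Z)$ is the endomorphism algebra of the linking disks at $p_1,\dots,p_\ell$ in the partially wrapped Fukaya category $\mathcal W(W,\Lambda)$. In particular, if $\Lambda$ is the skeleton of $(V,h)$ and the $p_i$ are the centers of the critical handles, then
\[
\C\otimes A(\Lambda;\Sph)\simeq CE^*((V,h);W).
\]
\end{theorem}

Any Weinstein pair can be perturbed to be analytic with subanalytic relative skeleton \cite[Section 7]{GPS3}. For smooth Legendrians we obtain a spectral form of \cite[Conjecture 3]{EL}, whose dg version is proved in \cite[Theorems 1.1 and 1.2]{AE}.

\begin{theorem}\label{t:loops}
Let $\Lambda$ be smooth and connected, with one base point and only transverse chords. Then $A(\Lambda;\Sph)$ is obtained from a Thom spectrum over the based loop space $\Omega\Lambda$ by attaching one cell for each Reeb chord. If the stable Gauss map $\Lambda\to U/O$ is null-homotopic, this Thom spectrum is $\Sigma^\infty_+\Omega\Lambda$.
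\end{theorem}

\subsection{Earlier work and limitations}\label{ssec:earlier}
The surgery formulas of \cite{BEE,EL,AE}, and their extension to simplicial decompositions in \cite{As}, concern dg-algebras and Legendrians with a Weinstein thickening. Ganatra, Pardon and Shende \cite{GPS3} compare Fukaya categories with sheaves for arbitrary subanalytic stops, as does Liu \cite{Liu} for a contact Fukaya category of jet spaces. Neither gives a presentation by the chords of the stop. Tanaka and Traynor \cite{TT} lift generating family homology, a linear invariant, to spectra. We know of no earlier lift of the algebra itself.

Several ingredients of our method are due to others. Doubling a Legendrian and then separating the two copies is Guillermou's approach in the absence of chords \cite{Gu}. It was developed for singular Legendrians by Nadler and Shende \cite{NS} and by Kuo and Li \cite{KL}, and for immersed Lagrangians by Asano and Ike \cite{AI}. Li \cite{Li} uses the movie of a Legendrian under the Reeb flow to show that morphisms of sheaves jump at chords. Ike and Kuwagaki \cite{IK} express the obstruction to quantizing an immersed Lagrangian through bounding cochains. The case of Theorem \ref{t:main} with no chords is known for smooth Legendrians, see \cite[Appendix B]{HSW}. Our contribution is to show that the whole category of movies changes by a cell attachment at each chord length, and to identify its limit.

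\begin{remark}
Our results fall short of a full generalization of \cite{AE} in three respects.
\begin{enumerate}
\item We assume a stable polarization, where \cite{AE} assumes vanishing first Chern classes. Cotangent bundles, affine complete intersections, and all $W$ of dimension at most six with $c_1=0$ have one. We do not treat general Maslov data.
\item We do not identify the classes $\partial c$ with counts of holomorphic disks. Theorem \ref{t:floer} compares the algebras, not their filtrations.
\item When $W$ is not a cotangent bundle, we work with a fixed presentation. We expect that the invariance results of \cite{NS} make $A(\Lambda;\Sph)$ independent of it, but we neither prove nor use this.
\end{enumerate}
\end{remark}

\section{Presentations and Reeb dynamics}\label{sec:geometry}
In this section we construct presentations. We then realize the Reeb flow of $\partial W$ inside a non-negative contact flow on $S^*M$.

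\subsection{Presentations}
For a compact manifold $Q$ with boundary, the Liouville sector $T^*Q$ corresponds to its completion $\widehat{T^*Q}$ stopped at the Legendrian $\partial Q$, see \cite[Section 2]{GPS1}.

\begin{lemma}\label{l:presentation}
For large $k$ there are such a $Q$ and an isomorphism $W\times\C^k\cong\widehat{T^*Q}$ of stably polarized Liouville manifolds that restricts to a presentation of $W$ with $M=\operatorname{int}Q$.
\end{lemma}

\begin{proof}
The handles of $W$ give a complex of dimension at most $n$. Let $Q$ be an $(n+k)$-dimensional thickening of this complex whose stable tangent bundle is the polarization. Then $W\times\C^k$ and $\widehat{T^*Q}$ are subcritical. They are thickenings of one complex in the stable range, with the same stable complex tangent bundle. Hence they are almost symplectomorphic \cite{Wall}, and so Weinstein homotopic \cite[Theorem 14.5]{CE}.

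Write $W\times\C^k=W_1\times\C$. The compact set $\partial_\infty(W\times\R^k)$ misses the skeleton of the page of $\partial_\infty(W_1\times\C)$ over $i\in\C$. The complement of this skeleton is the contactization $W_1\times\R$, whose dilations contract compact sets towards a copy of $\fc$. Since $n+(n+k-1)<2(n+k)-1$, this copy is generically disjoint from $\partial Q$. A contact isotopy therefore moves $\partial_\infty(W\times\R^k)$ off the stop, and then into $S^*(\operatorname{int}Q)$. Analytic approximation followed by Gray stability makes the embedding analytic near this compact set.
\end{proof}

\begin{lemma}\label{l:analytic}
An analytic contact form is admissible.
\end{lemma}

\begin{proof}
The set of $(z,s)\in\Lambda\times[0,a]$ with $\phi_s(z)\in\Lambda$ is compact and subanalytic. Along an analytic arc in it, both $z$ and $\phi_s(z)$ move tangentially to $\ker\alpha$, so $\dot s=0$. Thus $s$ is constant on each of its finitely many components.
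\end{proof}

\subsection{A Hamiltonian for the Reeb flow}
Fix an admissible $\alpha$. Write the Liouville form as $r\alpha$ on $W\setminus\fc=\R_+\times\partial W$, and as $\frac12(\zeta''\cdot d\zeta'-\zeta'\cdot d\zeta'')$ on $\C^k\ni\zeta'+i\zeta''$. For $\eta>0$ put
\[
x=\eta\,\zeta'/\sqrt r,\qquad y=\zeta''/(\eta\sqrt r).
\]
We also shift the $\partial W$-coordinate by the Reeb flow for time $x\cdot y/2$. This identifies the part $r>0$ of $\partial_\infty(W\times\C^k)$ with
\[
(\partial W\times\R^{2k},\ \alpha+y\cdot dx),
\]
in which $L$ is $\Lambda\times\R^k\times\{0\}$. The rest of $L$ is $\fc\times S^{k-1}$. Choose $\eta$ so small that the closure $\mathcal K$ of $\{|y|^2\le2\}$ lies in the domain of the presentation. Note that $\mathcal K\setminus\{r>0\}=\fc\times S^{k-1}\subset L$.

Let $\psi(x)=\exp(-|x|^2/(1-|x|^2))$ for $|x|<1$, and $\psi(x)=0$ otherwise. The homogeneous function
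\[
r\bigl(\psi(x)+\tfrac12|y|^2\bigr)=r\psi(\eta\zeta'/\sqrt r)+|\zeta''|^2/2\eta^2
\]
is smooth near $\mathcal K$, since its first term vanishes near $\fc\times S^{k-1}$. Cutting it off outside a neighborhood of $\mathcal K$ gives a compactly supported contact Hamiltonian $H\ge0$ on $S^*M$. We regard $H$ as a homogeneous function on $T^*M$, and write $\Phi_s$ for its flow. On $\{|y|^2\le2\}$ this flow is
\[
\dot x=y,\qquad \dot y=-\nabla\psi,\qquad \dot z=(\psi-\tfrac12|y|^2)R_\alpha ,
\]
where $z\in\partial W$ and $R_\alpha$ is the Reeb field. It preserves the energy $\psi+\frac12|y|^2$. Put
\[
\Gamma=\Lambda\times\{|x|\le1\}\times\{0\},\qquad\Gamma_s=\Phi_s(\Gamma),\qquad\cL^\pm=\cL\cup\{0\}\cup(-\cL),
\]
and let $\partial\Gamma$ be the part of $\Gamma$ where $|x|=1$. On $L\setminus\Gamma$ and on $\partial\Gamma$ the Hamiltonian vanishes and the flow is stationary. If $k=0$, then $\Phi=\phi$, $\Gamma=L=\Lambda$ and $\partial\Gamma=\varnothing$. In estimates on $S^*M$ we normalize $H$ using a metric.

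\begin{lemma}\label{l:dynamics}
The flow has the following properties.
\begin{enumerate}
\item[(a)] For $s\ne0$, the coordinate $y$ vanishes on $\Gamma_s$ exactly along $\partial\Gamma$ and $\phi_s(\Lambda)\times\{0\}$. At $x=y=0$ the linearized flow takes $\{y=0\}\subset\R^{2k}$ to a transverse subspace.
\item[(b)] If $J\subset\R\setminus\cL^\pm$ is compact, there is $C$ such that $H(p)\le C\dist(p,\Gamma)$ for all $s\in J$ and $p\in\Gamma_s$.
\item[(c)] If $p$ is a limit of points of $\bigcup_{s\ge0}\Gamma_s$ and $H(p)=0$, then $p\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry take $s>0$. An orbit from $\Gamma$ moves radially outwards in $x$. With $\rho=|x|$ and $\nu=|y|$ we have $\dot\rho=\nu$ and $\dot\nu=-\psi'(\rho)$, which is positive for $0<\rho<1$. The linearization at the origin is $\dot x=y$, $\dot y=2x$. This gives (a).

For $\rho\ge\frac12$ we have $-\psi'\ge\psi$. Along an orbit with $\rho(0)\ge\frac12$ it follows that $\int_0^s\psi\le\nu(s)$. Since $\nu$ increases, the energy is at most $\nu(s)/s+\nu(s)^2/2$, and $\nu(s)\le C\dist(p,\Gamma)$. For $s\in J$, the endpoints of the orbits with $\rho(0)\le\frac12$ form a compact set, which misses $\Gamma$ by (a). This gives (b).

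In (c) we have $p\in\mathcal K$, so we may assume $r(p)>0$. Along the approximating orbits the energy tends to $0$ and the final value of $\rho$ stays bounded. The Reeb time travelled by $z$ is at most
\[
\int_0^s(\psi+\tfrac12\nu^2)\le\nu(s)\bigl(1+\tfrac12\rho(s)\bigr),
\]
which tends to $0$. Hence $p\in\Lambda\times\R^k\times\{0\}$.
\end{proof}

For a function $f$ on the closed unit disk, put
\[
\Lambda[f]=\{(\phi_{f(x)}(z),x,-df(x)):z\in\Lambda,\ |x|\le1\}.
\]
If $|f-f'|<a_1$, then $\Lambda[f]$ and $\Lambda[f']$ meet only over critical points of $f-f'$ with critical value $0$. For small $s\ge0$ we have $\Gamma_s=\Lambda[f_s]$, where $\partial_sf_s=\psi+\frac12|df_s|^2$ and $f_0=0$. The function $f_s$ is nondecreasing in $s$, equals $s$ at $x=0$, and vanishes at $|x|=1$. For $s>0$ its radial derivative is negative on $0<|x|<1$.

\section{Families of sheaves}\label{sec:families}
In this section we collect the sheaf theory that we need and define the categories of movies. Sheaves take values in $R$-modules, and $\Hom$ is the $R$-module of morphisms. The microsupport estimates of \cite{KS} hold in this setting, see \cite{RS,NS,Kuo}. We identify subsets of $S^*M$ with cones, and omit the zero section from microsupports.

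\subsection{Background}
Let $J$ be an open interval and $\pi\colon M\times J\to M$ the projection. We write covectors on $M\times J$ as $(p;s,\sigma)$ with $p\in T^*M$. A \emph{family} is a sheaf $G$ on $M\times J$ such that $|\sigma|\le C|p|$ on $\ms(G)$, locally in $s$. Its slice $G_s$ has microsupport in the projection to $T^*M$ of the part of $\ms(G)$ over $s$.

A family is \emph{monotone} if $\sigma\le0$ on $\ms(G)$. It then has continuation maps $G_s\to G_t$ for $s<t$, and
\begin{equation}\label{eq:slices}
G_s=\pi_*(G|_{(s,t)}),\qquad G_t=\pi_!(G|_{(s,t)})[1]=\colim_{u\uparrow t}G_u .
\end{equation}
Microsupport conditions are closed under limits and colimits, and taking a slice preserves both. We use the following results.

\begin{enumerate}
\item[(F1)] \cite[Section 3]{GKS}, \cite{Kuo}. Let $H$ be a compactly supported contact Hamiltonian with flow $\Phi$. Taking a slice is an equivalence from the families with microsupport in $\{\sigma=-H\}$ to $\Sh(M)$. The family $KF$ with slice $F$ at $0$ has microsupport $\{(\Phi_sp;s,-H(p)):p\in\ms(F)\}$. The functors $K_s$ form a one-parameter group, which also acts on families and on microsheaves.

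\item[(F2)] \cite[Proposition 6.5.2, Theorem 6.5.4]{KS}. In an open set where $\ms(G)\subset\{\sigma=0\}$, the microsupport is a union of segments in the $s$-direction.

\item[(F3)] Let $E,E'$ have compact supports, and let $T_\delta$ quantize a flow whose Hamiltonian is positive over these supports. There is a natural fiber sequence
\[
\colim_{\delta\downarrow0}\Hom(T_\delta E,E')\to\Hom(E,E')\to\Gamma(S^*M,\mhom(E,E')).
\]
This is Sato's triangle \cite[Sections 4.3--4.4]{KS}, in the form of \cite[Section 4]{KL}. It needs no constructibility. Indeed, the kernel of the geodesic flow is a shifted orientation sheaf on a tubular neighborhood of the diagonal, and any two positive flows are interleaved by continuation maps.

\item[(F4)] Let $\Sigma\subset S^*M$ be compact, subanalytic and isotropic. Let $\Omega\subset\Sigma$ be open and $\Omega'\subset\Omega$ compact. There is a functor $\sw\colon\msh_\Sigma(\Omega)\to\Sh(M)$ with a natural isomorphism $\sw\cX\simeq\cX$ on a fixed neighborhood of $\Omega'$. This follows from the relative doubling theorem \cite[Theorem 4.47]{KL} by keeping one sheet of the double, see also \cite[Section 7]{NS}.

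\item[(F5)] \cite[Theorem 1.16]{GS}. Let $G$ be a sheaf on $M\times\R$ and $p\in\ms(\pi_!G)$. Then there are $(p_i;s_i,\sigma_i)\in\ms(G)$ with $p_i\to p$ and $\sigma_i\to0$.
\end{enumerate}

From now on $K$ refers to the Hamiltonian of Section \ref{sec:geometry}. We write $T$ for a flow as in (F3) whose Hamiltonian equals $r$ on a compact part of $\partial W\times\R^{2k}$ that contains all sets under discussion. There $T$ is the Reeb flow of $\alpha$ in the first factor, and it commutes with $\Phi$.

\subsection{Constancy of morphisms}
Let $G,G'$ be families, where the support of $G$ is proper over $J$. Let $\cH(G,G')$ be the direct image of $\mathcal Hom(G,G')$ on $J$. In local coordinates $w$ on $M\times J$, and over compact sets, consider the inequality
\begin{equation}\label{eq:lip}
\sigma'-\sigma\le C\bigl(|\xi'-\xi|+|w'-w|\,|\xi|\bigr)
\end{equation}
for all $(w;\xi,\sigma)\in\ms(G)$ and $(w';\xi',\sigma')\in\ms(G')$, zero sections included.

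\begin{lemma}\label{l:constancy}
If \eqref{eq:lip} holds, then $\ms(\cH(G,G'))\subset\{\sigma\le0\}$. If it holds with $|\sigma'-\sigma|$ on the left, then $\cH(G,G')$ is locally constant, and $\Hom(G,G')\to\Hom(G_s,G'_s)$ is an isomorphism for all $s$.
\end{lemma}

\begin{proof}
By \cite[Corollary 6.4.5]{KS}, a point of $\ms(\mathcal Hom(G,G'))$ is a limit of differences $(\xi'-\xi,\sigma'-\sigma)$ with $|w'-w|\,|\xi|\to0$. It therefore satisfies $\sigma\le C|\xi|$, or $|\sigma|\le C|\xi|$ in the second case. Proper direct image to $J$ retains only points with $\xi=0$. For the last claim, the costalk of $\cH(G,G')$ at $s$ is $\Hom(G_s,G'_s)[-1]$, because slices are noncharacteristic for $G'$.
\end{proof}

Note that $|H(p')-H(p)|$ is bounded by the right hand side of \eqref{eq:lip}, since $H$ is smooth and homogeneous. Define the \emph{moving branch}
\[
\cB=\{(\Phi_sp;s,-H(p)):p\in\Gamma,\ s\in\R\}.
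\]
It is closed, and it meets $\{\sigma=0\}$ only along $\partial\Gamma\times\R$.

\begin{corollary}\label{c:constancy}
Let $G$ be a monotone family with support proper over $J$, let $t<t'$ lie in $J$, and let $E\in\Sh(M)$. The map $\Hom(G_{t'},E)\to\Hom(G_t,E)$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item[(i)] Over $[t,t')$, the projection of $\ms(G)$ to $S^*M$ misses $\ms(E)$.
\item[(ii)] Over a neighborhood of $[t,t')$ we have $\ms(G)\subset\{\sigma=0\}\cup\cB$. Moreover $\ms(E)\subset\Gamma_{u_1}\cup\Gamma_{u_2}$, where $v-u_i\notin\cL^\pm$ for all $v\in[t,t')$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two-sided form of \eqref{eq:lip} holds for $G$ and $\pi^*E$ over $(b,t')$, for some $b<t$. In case (i) this follows from compactness. In case (ii) it follows from Lemma \ref{l:dynamics}(b), transported by $\Phi_{u_i}$. So $\cH(G,\pi^*E)$ is constant on $(b,t')$. By \eqref{eq:slices}, its sections over $(b,v)$ are $\Hom(G_v,E)$.
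\end{proof}

\subsection{Categories of movies}
Put
\[
I_s=\{(p;s,\sigma):p\in\Gamma_s,\ -H(p)\le\sigma\le0\},\qquad
Z_s=(\Gamma_s\times[s,\infty)\times\{0\})\cup\cB|_{[s,\infty)}\cup I_s .
\]

\begin{definition}
For $0<a\le\infty$, let $\cC_a$ be the category of sheaves on $M\times(-\infty,a)$ that have microsupport in $Z_0$ and vanish over $(-\infty,0]$.
\end{definition}

Objects of $\cC_a$ are monotone families with $\ms(G_s)\subset\Gamma\cup\Gamma_s$. They vanish outside a fixed compact subset of $M$, because there they are locally constant. By gluing, $\cC_\infty=\lim_a\cC_a$.

For a monotone family $G$ defined near $[s,b)$, let $G^{>s}$ be the cone of $\pi^*G_s\to G$ over $(s,b)$, extended by zero to $(-\infty,b)$. Thus $G^{>s}_t=\cone(G_s\to G_t)$.

\begin{lemma}\label{l:cut}
If $\ms(G)\subset\{\sigma=0\}\cup\cB$ near $[s,b)$, then $\ms(G^{>s})\subset Z_s$.
\end{lemma}

\begin{proof}
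The sheaf $G^{>s}$ is the cone of $G_s\boxtimes R_{(s,b)}\to G_{(s,b)}$. It is also the cone of $G_s\boxtimes R_{[s,b)}\to G_{[s,b)}$. Apply \cite[Proposition 5.4.14]{KS} over the time $s$. The first description gives $\sigma\le0$. The second gives $\sigma\ge0$, except at $p\in\Gamma_s$, where it gives $\sigma\ge-H(p)$. Hence $\ms(G^{>s})\subset\{\sigma=0\}\cup\cB\cup I_s$.

For nonzero $p\notin\Gamma_s$, the line $\{p\}\times\R\times\{0\}$ misses the closed set $\cB\cup I_s$. Since $G^{>s}$ vanishes before time $s$, (F2) removes the whole line from its microsupport.
\end{proof}

The lemma gives two functors. For $0<s<a$, translating $K_{-s}G^{>s}$ back in time by $s$ defines
\[
\tau_s\colon\cC_a\to\cC_{a-s},\qquad\tau_s\tau_{s'}\simeq\tau_{s+s'} .
\]
For $F\in\Sh_L(M)$ we have $\ms(KF)\subset\{\sigma=0\}\cup\cB$, so we may define
\[
\Psi\colon\Sh_L(M)\to\cC_\infty,\qquad\Psi F=(KF)^{>0}[-1].
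\]
The slice $(\Psi F)_s$ is the fiber of $F\to K_sF$.

For $0<t<a_1$ the set $\Gamma_t$ misses $\Lambda=\Lambda\times\{0\}$. Define $m\colon\cC_a\to\cA$ by taking the germ of $G_t$ along $\Lambda$, for small $t>0$. This is independent of $t$, because $\ms(G^{>t}_{t'})\subset\Gamma_t\cup\Gamma_{t'}$. The composite $m\Psi$ is microlocalization along $\Lambda$.

\section{Action below the shortest chord}\label{sec:short}
In this section we identify $\cC_a$ for small $a$. This is a version of the doubling theorem. We give a proof because we need essential surjectivity for our particular movie.

\begin{proposition}\label{p:short}
There is $\epsilon_0\in(0,a_1)$ such that $m\colon\cC_a\to\cA$ is an equivalence for all $a\le\epsilon_0$. Moreover, $m\tau_s\simeq m$ on $\cC_a$ for all $0<s<a\le\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: a section.} Microsheaves on $\Lambda\times\R^k$ are constant in the $\R^k$-direction. So (F4) gives a functor $\sw\colon\cA\to\Sh(M)$ such that $\sw\cX$ represents $\cX$ on a fixed neighborhood of $\Gamma$. Cut off $H$ inside this neighborhood, leaving it unchanged near $\Gamma$, and let $K'$ quantize the resulting flow. For small $\epsilon_0$, Lemma \ref{l:cut} shows that
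\[
\sd\cX=(K'\sw\cX)^{>0}[-1]
\]
lies in $\cC_{\epsilon_0}$, and $m\sd\simeq\mathrm{id}$. We also take $\epsilon_0<a_1/4$ so small that $\Gamma_s=\Lambda[f_s]$ for $s\le\epsilon_0$. It remains to prove that $m$ is fully faithful.

\emph{Step 2: reduction to slices.} Let $G,G'\in\cC_a$ and $0<t<s<a\le\epsilon_0$. Put $E=G_t$ and $E'=G'_s$. By Lemma \ref{l:dynamics}(b), the two-sided form of \eqref{eq:lip} holds for $G$ and $G'$ over $(0,a)$. Lemma \ref{l:constancy} and Corollary \ref{c:constancy}(ii) give
\[
\Hom(G,G')\simeq\Hom(G_s,G'_s)\simeq\Hom(E,E').
\]
Under these isomorphisms, $m$ is the natural map to $\Gamma(\Lambda,\mhom(E,E'))$.

\emph{Step 3: bending.} Cut off $-r|x|^2$ to a non-positive contact Hamiltonian, and let $P_c$ quantize its flow. Fix a small $c_0>0$. Put $E^\flat=P_{c_0}E$, and let $\kappa\colon E^\flat\to E$ be the continuation map. For $0\le u\le t$, the microsupport of $T_\delta P_cG_u$ lies in the sets $\Lambda[f]$ with
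\[
f=f_v+\delta-c|x|^2,\qquad v\in\{0,u\}.
\]
On the other hand, $\ms(E')\subset\Lambda[0]\cup\Lambda[f_s]$.

First let $u=t$, $-t<\delta<0$ and $0\le c\le c_0$. Then $f<f_s$, and the critical values of $f$ lie in $\{\delta,t+\delta\}$. The microsupports are therefore disjoint. By Corollary \ref{c:constancy}(i), $\kappa$ induces an isomorphism $\Hom(T_\delta E,E')\simeq\Hom(T_\delta E^\flat,E')$. Letting $\delta\uparrow0$ and using \eqref{eq:slices}, we obtain
\[
\kappa^*\colon\Hom(E,E')\xrightarrow{\ \simeq\ }\Hom(E^\flat,E').
\]

Next let $c=c_0$, let $\delta>0$ be small, and let $0\le u\le t$. Again $f<f_s$. The only critical point of $f$ is $x=0$, where $f>0$. Corollary \ref{c:constancy}(i), applied in the variable $u$, gives
\[
\Hom(T_\delta E^\flat,E')\simeq\Hom(T_\delta P_{c_0}G_0,E')=0 .
\]
The same inspection at $\delta=0$ shows that $\ms(E^\flat)\cap\ms(E')\subset\Lambda$. By (F3), the composite
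\begin{equation}\label{eq:composite}
\Hom(G,G')\xrightarrow{\ m\ }\Gamma(\Lambda,\mhom(E,E'))\xrightarrow{\ \kappa^*\ }\Gamma(\Lambda,\mhom(E^\flat,E'))
\end{equation}
is an isomorphism.

\emph{Step 4: the second map in \eqref{eq:composite} is an isomorphism.} If $G=\sd\cX$ and $G'=\sd\cX'$, then the first map has a section, by Step 1. Both maps are then isomorphisms.

For the general case, note that the flow of $-r|x|^2$ fixes $\partial W\times\{0\}$ pointwise. For arbitrary sheaves $E,E'$, the restriction of
\[
\mhom\bigl(\cone(P_{c_0}E\to E),E'\bigr)
\]
to $\partial W\times\{0\}$ is therefore supported in $\ms(E)\cap\ms(E')$. In each variable this exact functor thus factors through the presheaf $\Omega\mapsto\Sh(M)/\Sh_{\Omega^c}(M)$. Its target is a sheaf of categories, so it factors through the sheafification $\msh$. Consequently, the fiber of the second map in \eqref{eq:composite} depends only on the germs of $E$ and $E'$ along $\Lambda$. These germs do not change if we replace $G$ and $G'$ by $\sd mG$ and $\sd mG'$. The fiber therefore vanishes, and $m$ is fully faithful.

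\emph{Step 5: shifts.} The flows defining $K$ and $K'$ agree near $\Gamma_v$ for $0\le v\le\epsilon_0$. By the uniqueness in (F1), $\tau_s\sd\cX$ is naturally the restriction of $\sd\cX$ to $(-\infty,\epsilon_0-s)$. Every $G\in\cC_a$ agrees with $\sd mG$ for times below $\min(a,\epsilon_0)$. Hence $m\tau_s\simeq m$ for $s<\epsilon_0$. The general case follows by composition.
\end{proof}

\section{Crossing a chord length}\label{sec:crossing}
In this section we determine how $\cC_a$ changes with $a$.

\subsection{The obstruction to continuing a movie}
Fix $0<s<t<t'<s+\epsilon_0$. For $\cX\in\cA$ put
\[
N'(\cX)=K_t(\sd\cX)_{t'-t}.
\]

\begin{lemma}\label{l:obstruction}
For $G\in\cC_t$ there is a natural map $o_G\colon N'(mG)[-2]\to G_s$. The category $\cC_{t'}$ is equivalent, over $\cC_t$, to the category of objects $G$ equipped with a null-homotopy of $o_G$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{p:short} to $\tau_sG$. It shows that $G^{>s}$ has a unique extension $N$ to $(-\infty,s+\epsilon_0)$ with microsupport in $Z_s$, namely the translate of $K_s\sd(mG)$. It also shows that
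\begin{equation}\label{eq:slab}
\cone(N_t\to N_{t'})\simeq N'(mG).
\end{equation}

The functor $\pi^*$ is fully faithful with right adjoint $\pi_*$. So a sheaf on $M\times(s,b)$ is the same as a triple consisting of $E\in\Sh(M)$, a sheaf $\widetilde N$ with $\pi_*\widetilde N=0$, and a map $\widetilde N\to\pi^*E[1]$. The sheaf is the fiber of this map. By \eqref{eq:slices}, the triple of $G|_{(s,t)}$ has the form $(G_s,G^{>s},e)$.

If $\widetilde G\in\cC_{t'}$ extends $G$, then $\widetilde G^{>s}\simeq N$ by Lemma \ref{l:cut} and uniqueness. Thus $\widetilde G$ determines an extension of $e$ to a map $N\to\pi^*G_s[1]$ over $(s,t')$.

Conversely, the fiber of such an extension glues with $G$ to a sheaf $\widetilde G$. Over $(s,t')$ its microsupport lies in $Z_0\cup Z_s$. For $p\in\Gamma_s\setminus\Gamma$, the line $\{p\}\times(s,t')\times\{0\}$ misses $\cB$, and it misses $\ms(\widetilde G)$ over $(s,t)$. By (F2) it misses $\ms(\widetilde G)$ altogether. Hence $\widetilde G\in\cC_{t'}$. These two constructions are mutually inverse.

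Finally, over $(s,t')$ there is a cofiber sequence $N_{(s,t)}\to N\to N_{[t,t')}$. An extension of $e$ is therefore a null-homotopy of the composite
\[
N_{[t,t')}[-1]\to N_{(s,t)}\xrightarrow{\ e\ }\pi^*G_s[1]=\pi^!G_s .
\]
By \eqref{eq:slices} and \eqref{eq:slab}, $\pi_!N_{[t,t')}\simeq N'(mG)[-1]$. We let $o_G$ be the adjoint of the composite.
\end{proof}

Corollary \ref{c:constancy}(ii) and \eqref{eq:slab} give the following vanishing, for every $\cX$:
\begin{equation}\label{eq:vanish}
\Hom(N'(\cX),E)=0\quad\text{if }\ms(E)\subset\Gamma_{u_1}\cup\Gamma_{u_2}\text{ and }[t-u_i,t'-u_i]\cap\cL^\pm=\varnothing .
\end{equation}

Let $a\in\cL$ and $t<a<t'$. The contactomorphism $T_{a-t'}\Phi_{t'}$ restricts to $\phi_a$ on $\partial W\times\{0\}$. We write $\cX^a$ for the image of $\cX\in\cA$ under its quantization. If $k=0$, this is just the transport of $\cX$ by $\phi_a$.

\begin{proposition}\label{p:crossing}
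Let $0<t<t'$.
\begin{enumerate}
\item[(a)] If $[t,t']\cap\cL=\varnothing$, then the restriction $\cC_{t'}\to\cC_t$ is an equivalence.
\item[(b)] Let $a\in\cL$, and let $t<a<t'$ be close to $a$. There are an $A_0$-bimodule $B$ and a natural transformation $o\colon B\otimes_{A_0}m\to m$ of functors on $\cC_t$, such that $\cC_{t'}$ is the category of objects $G\in\cC_t$ equipped with a null-homotopy of $o_G$. The bimodule is characterized by
\begin{equation}\label{eq:bimodule}
\Hom_{\cA}(B\otimes_{A_0}\cX,\cX')\simeq\Gamma\bigl(\Lambda\cap\phi_a\Lambda,\ \mhom(\cX^a,\cX')\bigr)[2].
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), subdivide so that $t'-t<\epsilon_0$, and choose $s$ slightly less than $t$. By \eqref{eq:vanish} with $(u_1,u_2)=(0,s)$, we have $\Hom(N'(\cX),G_s)=0$ for all $\cX$ and $G$. Now apply Lemma \ref{l:obstruction}.

For (b), choose $s\in(a-\epsilon_0,a)$. Choose $0<\epsilon<\min(s,\epsilon_0)$ with $a-\epsilon\notin\cL$, and then take $t,t'$ close to $a$. The cone of $G_\epsilon\to G_s$ has microsupport in $\Gamma_\epsilon\cup\Gamma_s$, so \eqref{eq:vanish} applies to it. In Lemma \ref{l:obstruction} we may therefore replace the target $G_s$ by $G_\epsilon\simeq(\sd mG)_\epsilon$.

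The functor $\cX'\mapsto(\sd\cX')_\epsilon$ preserves limits and colimits, so it has a left adjoint. Composing this adjoint with $N'(-)[-2]$ gives an $R$-linear colimit preserving endofunctor of $\cA=\Mod(A_0)$. It is the tensor product with a bimodule $B$, and
\[
\Hom_\cA(B\otimes_{A_0}\cX,\cX')\simeq\Hom(N',E')[2],\qquad N'=N'(\cX),\quad E'=(\sd\cX')_\epsilon .
\]

It remains to compute $\Hom(N',E')$. We have $\ms(N')\subset\Gamma_t\cup\Gamma_{t'}$ and $\ms(E')\subset\Gamma\cup\Gamma_\epsilon$. Let $v\in[t,t']$, $u\in\{0,\epsilon\}$ and $t-t'<\delta<0$. By Lemma \ref{l:dynamics}(a), the set $T_\delta\Gamma_v$ meets $\Gamma_u$ only if $\delta\in\cL^\pm$ or $v+\delta-u\in\cL^\pm$. As $t$ and $t'$ are close to $a$, this forces $u=0$ and $v+\delta=a$. The intersection is then $\Lambda\cap\phi_a\Lambda$.

Put $\delta_0=a-t'$. We apply Corollary \ref{c:constancy}(i) twice. In the variable $\delta$ it gives
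\[
\Hom(N',E')\simeq\Hom(T_\delta N',E')\qquad\text{for }\delta_0<\delta<0 .
\]
For the family $v\mapsto T_{\delta_0}K_t(\sd\cX)_{v-t}$, which vanishes at $v=t$, it gives $\Hom(T_{\delta_0}N',E')=0$. By (F3),
\[
\Hom(N',E')\simeq\Gamma\bigl(\Lambda\cap\phi_a\Lambda,\ \mhom(T_{\delta_0}N',E')\bigr)[-1].
\]
Near this intersection, $E'$ is $\cX'$ and $T_{\delta_0}N'$ is $\cX^a[-1]$. The two shifts cancel, which proves \eqref{eq:bimodule}.
\end{proof}

\subsection{Transverse chords}\label{ssec:transverse}
Suppose that all chords of length $a$ are transverse. Then $\Lambda\cap\phi_a\Lambda$ is finite. By Lemma \ref{l:dynamics}(a), the supports of $\cX^a$ and $\cX'$ near an endpoint $c^+$ are smooth Legendrians whose tangent spaces intersect trivially.

After a local contact transformation, these Legendrians are the positive conormals of $\{z=0\}$ and $\{z=q\}$. Here $q$ has a nondegenerate critical point with value $0$. By \cite[Proposition 6.6.1]{KS}, the two microsheaves are naturally $U\otimes R_{\{z\ge0\}}$ and $U'\otimes R_{\{z\ge q\}}$. The modules $U$ and $U'$ are shifts of the microstalks $e_{c^-}\cX$ and $e_{c^+}\cX'$. Only shifts occur, since the microstalk functors are defined over $\Sph$, and invertible spectra are spheres.

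The stalk of $\mhom$ at $c^+$ is the local cohomology of $\{q\ge0\}$ at the critical point, with coefficients in $\Hom(U,U')$. This equals $\Hom(U,U')[-\ind q]$. Hence there is an integer $|c|$ such that
\begin{equation}\label{eq:transverse}
\mhom(\cX^a,\cX')_{c^+}\simeq\Hom_R(e_{c^-}\cX,e_{c^+}\cX')[-|c|-1],
\end{equation}
naturally in $\cX$ and $\cX'$. We take this as the definition of the degree. The shifts involved are Maslov indices \cite[Section 7.5]{KS}. For a front in a jet space, \eqref{eq:transverse} gives the usual grading: the Morse index of the difference of the two sheets, plus the difference of their Maslov potentials, minus one.

\section{The surgery formula}\label{sec:surgery}
In this section we identify the limit of the categories $\cC_a$ and prove the main theorem. For $G\in\cC_\infty$ put $G_\infty=\pi_!G[1]=\colim_sG_s$.

\begin{proposition}\label{p:limit}
The functor $G\mapsto G_\infty$ takes values in $\Sh_L(M)$. It is fully faithful and left adjoint to $\Psi$.
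\end{proposition}

\begin{proof}
By (F5), a point of $\ms(G_\infty)$ either lies in $\Gamma$, or is a limit $p$ of points of $\bigcup_{s\ge0}\Gamma_s$ with $H(p)=0$. By Lemma \ref{l:dynamics}(c), it lies in $L$.

Let $F\in\Sh_L(M)$. We have $\sigma\ge-H$ on $\ms(G)$ and $\sigma'=-H$ on $\ms(KF)$, so \eqref{eq:lip} holds for this pair. By Lemma \ref{l:constancy}, $\cH(G,KF)$ has microsupport in $\{\sigma\le0\}$. Its sections over $\R$ therefore agree with its sections over $(-\infty,0)$, where it vanishes. Thus $\Hom(G,KF)=0$. The fiber sequence $\Psi F\to\pi^*F\to KF$ over $(0,\infty)$ now gives
\[
\Hom(G,\Psi F)\simeq\Hom(G,\pi^*F)\simeq\Hom(G_\infty,F).
\]

It remains to show that the unit $G\to\Psi(G_\infty)$ is an isomorphism. By Propositions \ref{p:short} and \ref{p:crossing}, the functor $m$ is conservative on every $\cC_a$ with $a$ finite, and hence on $\cC_\infty$. Applying $m$ to the unit gives the germ along $\Lambda$ of the map $G_t\to G_\infty$, for small $t$. The cone of this map is
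\[
(G^{>t})_\infty\simeq K_t(\tau_tG)_\infty .
\]
By the first paragraph, its microsupport lies in $\Phi_t(L)$, which misses $\Lambda$. So the unit is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We show by induction that $\cC_t\simeq\Mod(A_j)$ for $a_j<t<a_{j+1}$, with $m$ given by restriction of scalars. Here $a_0=0$, and $a_{j+1}=\infty$ if $a_j$ is the last length. For $j=0$ this follows from Propositions \ref{p:short} and \ref{p:crossing}(a).

Assume the claim for $j-1$. Apply Proposition \ref{p:crossing}(b) at $a=a_j$, and call the bimodule $B_j$. The transformation $o$ is a map of $A_0$-bimodules $B_j\to A_{j-1}$. Equivalently, it is an algebra map $\partial\colon\Free_{A_0}(B_j)\to A_{j-1}$. A module over $\Free_{A_0}(B_j)$ is an $A_0$-module $\cX$ with a map $B_j\otimes_{A_0}\cX\to\cX$. The proposition therefore says that
\[
\cC_{t'}\simeq\Mod(A_{j-1})\times_{\Mod(\Free_{A_0}(B_j))}\Mod(A_0).
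\]
Passing to modules turns push-outs and sequential colimits of algebras into limits along the restriction functors \cite[Section 4.8.5]{HA}. So $\cC_{t'}\simeq\Mod(A_j)$, where $A_j$ is the push-out in the theorem. Proposition \ref{p:crossing}(a) completes the induction. It follows that
\[
\cC_\infty\simeq\Mod(\colim_jA_j).
\]

Let $P\in\cC_\infty$ be the free module of rank one. It corepresents $\bigoplus_i\mu_im$. Since $m\Psi$ is microlocalization, Proposition \ref{p:limit} shows that $P_\infty$ corepresents $\bigoplus_i\mu_i$ on $\Sh_L(M)$, and that
\[
A(\Lambda;R)=\End(P_\infty)^{\mathrm{op}}\simeq\End(P)^{\mathrm{op}}\simeq\colim_jA_j
\]
as algebras under $A_0$. The formula for $B_j$ in the transverse case follows from \eqref{eq:bimodule} and \eqref{eq:transverse}.
\end{proof}

\section{Comparison with Floer theory, and an example}\label{sec:comparison}
We use three results of Ganatra, Pardon and Shende.
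\begin{enumerate}
\item[(G1)] \cite[Theorem 1.1]{GPS3}. Let $M$ be analytic and $L\subset S^*M$ closed, subanalytic and isotropic. Then $\operatorname{Perf}\mathcal W(T^*M,L)^{\mathrm{op}}$ is the category of compact objects of $\Sh_L(M;\Z)$. Linking disks corepresent microstalks, and cotangent fibers away from the front of $L$ corepresent stalks.
\item[(G2)] Stop removal \cite{GPS2}. Deleting a Legendrian component of a stop takes the quotient by its linking disks.
\item[(G3)] K\"unneth stabilization \cite{GPS2}. Product with a linking disk of $(\C^k,\partial_\infty\R^k)$ gives a fully faithful functor
\[
\mathcal W(W,\Lambda)\to\mathcal W\bigl(W\times\C^k,\partial_\infty(\fc_\Lambda\times\R^k)\bigr),
\]
which takes linking disks to linking disks.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:floer}]
The microsupport of a sheaf of $R$-modules is that of its underlying sheaf of spectra. So if $P_\infty$ is the corepresenting object over $\Sph$, then $R\otimes P_\infty$ is the corepresenting object over $R$. Microstalks preserve colimits, which gives the first claim.

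Now let $R=\Z$. If $k=0$, the second claim is (G1). Otherwise let $M=\operatorname{int}Q$ as in Lemma \ref{l:presentation}. By (G1), $A(\Lambda;\Z)$ is the endomorphism algebra of the linking disks of $L$ in $\mathcal W(\widehat{T^*Q},L\sqcup\partial Q)$.

The linking disks of $\partial Q$ are cotangent fibers near $\partial Q$. The sheaf $P_\infty$ has compact support in $M$, as do all slices of objects of $\cC_\infty$. Its stalks near $\partial Q$ thus vanish, so it is right orthogonal to the objects corresponding to these fibers. By (G2), its endomorphisms do not change when the stop $\partial Q$ is removed. Hence $A(\Lambda;\Z)$ is the endomorphism algebra of the linking disks in $\mathcal W(W\times\C^k,L)$. By (G3), it is also their endomorphism algebra in $\mathcal W(W,\Lambda)$.

If $\Lambda$ is the skeleton of $(V,h)$, these linking disks are the co-core disks $C(h)$ of \cite{AE}. By \cite[Theorem 1.1]{AE}, their wrapped Floer algebra is quasi-isomorphic to $CE^*((V,h);W)$.
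\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loops}]
For smooth $\Lambda$, the sheaf of categories $\msh_\Lambda$ is locally constant with stalk $\Mod(\Sph)$. By Jin's theorem \cite{Jin}, see also \cite{NS}, it is classified by the stable Gauss map followed by the delooped $J$-homomorphism,
\[
\Lambda\to U/O\to B\operatorname{Pic}(\Sph).
\]
Its sections are the modules over the Thom spectrum of the looped map $\Omega\Lambda\to\operatorname{Pic}(\Sph)$, and the microstalk is the forgetful functor. So $A_0$ is this Thom spectrum. It is $\Sigma^\infty_+\Omega\Lambda$ if the Gauss map is null-homotopic. Now apply Theorem \ref{t:main}.
\end{proof}

Finally, we show that Theorem \ref{t:main} covers Legendrians to which \cite{AE} does not apply, even over $\C$.

\begin{example}
In an analytic Darboux chart $(\R^3,dz-y\,dx)$, let $\Lambda$ be a compact subanalytic Legendrian graph that contains the germs at $x=0$ of the three arcs
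\[
(x,0,0),\qquad(x,x^2,x^3/3),\qquad(x,x^3,x^4/4).
\]
Suppose that a smooth surface contains these germs. Since it contains the $x$-axis, near the origin it has the form $z=y\,g(x,y)$ or $y=z\,g(x,z)$, with $g$ smooth. In the first case $g(x,x^2)=x/3$ and $g(x,x^3)=x/4$, which give two different values for $\partial_xg(0,0)$. In the second case $g(x,x^3/3)=3/x$, which is unbounded.

So $\Lambda$ lies in no smooth surface, and in particular it is not the skeleton of a Weinstein hypersurface. Nevertheless, Theorem \ref{t:main} presents $A(\Lambda;\Sph)$ in terms of the Reeb chords of any analytic contact form.
\end{example}

\end{document}
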